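# Higher cacti collapse onto n! balls: the Kaufmann–Zhang theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann and Zhang proved that the complex of normalized spineless cacti, a model of $E_2$, is a union of $n!$ permutahedra, and that the resulting map from Milgram's model is a homotopy equivalence. We extend this to $E_d$ for every $d$. For $d\ge3$ the higher cactus complex is in general too large to be covered in this way. We show that it collapses equivariantly onto a union of $n!$ balls of the least possible dimension, $(d-1)(n-1)$. These balls are the images of the top cells of Milgram's model under an explicit homotopy equivalence, whose inverse is given by moments.

## 1. Known results and the main theorem

Fix $d,n\ge2$. A *word* is a finite sequence with no two adjacent letters equal. It is a word *on $S$* if its set of letters is exactly $S$. Write $v\le w$ if $v$ is a subsequence of $w$. Write $\operatorname{red}(u)$ for the word obtained from a sequence $u$ by merging adjacent equal letters.

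Consider step functions $y:[0,n]\to[n]$, up to null sets and with the $L^1$ topology, that take each value on a set of measure $1$. The successive values of $y$ form a word $w$ on $[n]$. The functions with a given word $w=w_1\cdots w_L$ form an open cell of dimension $L-n$. Its characteristic map $\chi_w$ is defined on the product of simplices that records the step lengths. Its faces are the words $v\le w$ on $[n]$.

The **higher cactus complex** $X_d(n)$ consists of the cells whose words have no alternating subsequence $abab\cdots$ of length $d+2$. Its cellular chains form the $E_d$ surjection operad of McClure–Smith [MS] and Berger–Fresse [BF]. The complex $X_2(n)$ is $Cact^1(n)$.

**Milgram's model** $F_d(n)$, recalled in §2, is a regular CW complex of dimension $(d-1)(n-1)$ with one top cell for each $\sigma\in S_n$. Blagojević and Ziegler [BZ, §3] construct an $S_n$-equivariant embedding $\iota:F_d(n)\to \operatorname{Conf}_n(\mathbb R^d)$ onto an equivariant strong deformation retract. Let $\pi:\operatorname{Conf}_n(\mathbb R^d)\to F_d(n)$ be the retraction.

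### Previous results

* Kaufmann and Zhang [KZ] cover $X_2(n)$ by $n!$ subdivided permutahedra. They show that the induced map $F_2(n)\to X_2(n)$ is a homotopy equivalence, with an inductively constructed inverse. They propose looking for a higher-dimensional version using products of permutahedra. The chain-level quasi-isomorphism for $d=2$ is due to Tourtchine; see [KZ].
* Egger and Salvatore [Sa, Prop. 5.3] realize $X_2(n)$ as an equivariant deformation retract of $\operatorname{Conf}_n(\mathbb C)$, using complex analysis. Salvatore notes that his operadic cell decomposition cannot extend to $d>2$, because the dimension of $X_d(n)$ is too large.
* For all $d$, the spaces $X_d(n)$ and $\operatorname{Conf}_n(\mathbb R^d)$ are equivariantly homotopy equivalent through zigzags involving Berger's complete graph posets [Be, MS, BM, MPS].

The excess dimension is substantial. The cells of $X_d(n)$ are Davenport–Schinzel sequences of order $d$, so $\dim X_d(n)$ is superlinear in $n$ for each $d\ge3$, by Hart and Sharir [HS]. Already $X_3(3)$ contains the $5$-cell $12131323$, whereas $\dim F_3(3)=4$. So the covering theorem of [KZ] cannot extend verbatim.

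### The new result

**Theorem.** For all $d,n\ge2$, the explicit $S_n$-equivariant map $\Phi:F_d(n)\to X_d(n)$ defined in §2 has the following properties.

**(a) Balls.** The complex $X_d(n)$ is regular. The image $B_\sigma$ of each closed top cell of $F_d(n)$ is a subcomplex, and it is a PL ball of dimension $(d-1)(n-1)$.

**(b) Collapse.** The complex $X_d(n)$ collapses equivariantly onto
$$Y_d(n):=\Phi(F_d(n))=\bigcup_{\sigma\in S_n}B_\sigma .$$
The collapse comes from an explicit equivariant acyclic matching, defined independently of $d$. Its critical cells in $X_d(n)$ correspond bijectively to the cells of $F_d(n)$, preserving dimension.

**(c) Inverse.** The formula
$$m(y)_a=\int_{y^{-1}(a)}\bigl(t,\,-t^2,\,\dots,\,(-1)^{d+1}t^d\bigr)\,dt\qquad(a\in[n])$$
defines an equivariant homotopy equivalence $m:X_d(n)\to\operatorname{Conf}_n(\mathbb R^d)$. The map $\pi m$ is an equivariant homotopy inverse of $\Phi$.

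**(d) The planar case.** We have $Y_2(n)=X_2(n)$, and the $B_\sigma$ are then the permutahedra of [KZ]. The map of [KZ] is homotopic to $\Phi$.

The dimension in (b) is optimal, because $H^{(d-1)(n-1)}(\operatorname{Conf}_n(\mathbb R^d))$ has rank $(n-1)!$ (Arnold, F. Cohen). The abstract homotopy type of $X_d(n)$ was known. To my knowledge, (a) and (b) are new for $d\ge3$, and the formula in (c) is new even for $d=2$.

## 2. Trees and the map Φ

A *complete graph* $\kappa$ on $S$ is a linear order on $S$ together with a *level* in $\{0,1,2,\dots\}$ for each pair of letters. We write $\kappa\le\kappa'$ if each pair either has smaller level in $\kappa$, or has the same level and the same order in both. A graph on a subset of $S$ is compared with a graph on $S$ by restricting the latter.

A word $w$ determines a complete graph $\kappa(w)$. Letters are ordered by first occurrence, and a pair has level $\ell$ if the reduced restriction of $w$ to that pair has length $\ell+2$. Thus $\kappa(w)$ records exactly these reduced restrictions. The map $w\mapsto\kappa(w)$ is order-preserving, and $X_d(n)$ consists of the words with all levels less than $d$. Checking one pair at a time gives:

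$$\text{if $\kappa$ begins with $a$ and $\kappa(w)\le\kappa$, then }\kappa(\operatorname{red}(aw))\le\kappa. \tag{1}$$

A *tree*, or Fox–Neuwirth symbol, is an expression
$$T=a_1|_{e_1}a_2|_{e_2}\cdots|_{e_{k-1}}a_k$$
with distinct letters and integer *bars* $e_i\ge0$. We regard it as the complete graph in which $a_i,a_j$ have level $\min(e_i,\dots,e_{j-1})$ for $i<j$. Restrictions of trees are trees. Put $\dim T=\sum e_i$.

The trees on $[n]$ with all bars less than $d$ form the face poset of $F_d(n)$, and the cell $T$ has dimension $\dim T$ [BZ]. We identify $F_d(n)$ with the order complex of this poset. The top tree $T_\sigma$ has order $\sigma$ and all bars equal to $d-1$.

A configuration $x$ has a tree $\tau(x)$: order the points lexicographically, and let the level of a pair be the number of initial coordinates in which the two points agree. For $\kappa$ with levels less than $d$, let $\Omega_\kappa=\{x:\tau(x)\le\kappa\}$. This open set is defined by one condition for each pair. If $a$ precedes $b$ in $\kappa$ at level $\ell$, and $\delta=x_b-x_a$, the condition is
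$$\delta^1=\dots=\delta^\ell=0\ \Longrightarrow\ \delta^{\ell+1}>0. \tag{2}$$
Checking pairs also gives:
$$\text{a positive combination of configurations with trees }U_1\ge\dots\ge U_k\text{ has tree }U_k. \tag{3}$$
The embedding $\iota$ sends each vertex $T$ of the order complex to a configuration with tree $T$ and is linear on simplices. So it sends the closed cell $T$ into $\Omega_T$.

**Definition of Φ.** Take a point $\sum_i t_iT_i$ of the simplex $T_0>\dots>T_k$. Regard the letters as jobs of duration $1$. Divide $[0,n]$ into consecutive phases of lengths $nt_0,\dots,nt_k$. During phase $i$, always work on the first unfinished job in the order of $T_i$. Then $\Phi(\sum t_iT_i)$ is the function recording which job is running.

If job $a$ needs time $r_a$ at the start of phase $i$, then during that phase it runs for time
$$\min\Bigl(r_a,\ \max\bigl(0,\ nt_i-\textstyle\sum_{b\text{ before }a}r_b\bigr)\Bigr).$$
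So $\Phi$ is continuous and compatible with faces. It is clearly equivariant. It is a geometric form of the table reduction of [BF], restricted to chains of trees.

For a tree $T$ on $S$, let $\mathcal B(T)$ be the set of words $w_1\cdots w_L$ on $S$ that have a *certificate*. This means a sequence of trees $T\ge U_1\ge\dots\ge U_L$ on $S$ such that $w_k$ is first in $U_k$ among the letters of $w_k\cdots w_L$.

**Lemma 1.**

1. The image under $\Phi$ of the closed cell $T$ is a subcomplex, with set of cells $\mathcal B(T)$.
2. A word $aw'$ on $S$ lies in $\mathcal B(T)$ if and only if some tree $U\le T$ on $S$ begins with $a$ and satisfies $w'\in\mathcal B(U')$, where $U'$ is the restriction of $U$ to the letters of $w'$.
3. If $w\in\mathcal B(T)$, then $\kappa(w)\le T$. In particular, $\Phi$ takes values in $X_d(n)$.

*Proof.* For a function in the image, the trees in force at the beginnings of its steps form a certificate. Conversely, suppose that the word of $y$ has certificate $(U_k)$ and that $y$ has step lengths $l_k$. Then $y=\Phi(\sum_k(l_k/n)U_k)$. The image is therefore the union of the open cells in $\mathcal B(T)$. Being compact, it is a subcomplex.

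For the forward direction of part 2, take $U=U_1$ and restrict the other trees. For the converse, put $U$ in front of a certificate $(U'_k)$ for $w'$. If $a$ does not occur in $w'$, first replace each $U'_k$ by $a|_0U'_k$, which is at most $U$.

Part 3 follows by induction from part 2 and (1). ∎

Write $|Q|$ for the order complex of a poset $Q$. Let $\mathcal W(\kappa)$ be the poset of words on the letters of $\kappa$ with $\kappa(w)\le\kappa$. The next proof uses the standard contraction of the surjection complex [MS].

**Lemma 2.** The complexes $|\mathcal B(T)|$ and $|\mathcal W(\kappa)|$ are collapsible.

*Proof.* Let $a$ be the first letter of $T$, or of $\kappa$. By Lemma 1, or by (1), the map $w\mapsto\operatorname{red}(aw)$ preserves the poset. It is an ascending closure operator onto the words beginning with $a$. On these words, $w\mapsto a\operatorname{red}(w\setminus a)$ is a descending closure operator. Its image is isomorphic to $\mathcal B(T\setminus a)$, or to $\mathcal W(\kappa\setminus a)$. Closure operators induce collapses of order complexes [Ko, Ch. 13], so we conclude by induction. ∎

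## 3. The images of the top cells are balls

The map $\Phi$ is in general not injective on a closed cell. We therefore construct a cell complex dual to $B_\sigma$, in the spirit of Cohen's dual cells of a simplicial map [Co].

We use three standard PL facts [RS, Chs. 2–3]:

* Two $k$-balls that meet in a $(k-1)$-ball contained in both boundaries have a $k$-ball as their union.
* Removing a boundary collar does not change the PL type of a compact manifold.
* A collapsible compact PL manifold is a ball.

### 3.1 A lemma on convex sets

Take an essential central hyperplane arrangement in a real vector space $V$ of dimension $N$. Order its relatively open faces by $F\ge G$ if $F\subset\overline G$. The order complex $\Delta$ is the barycentric subdivision of the dual zonotope. It is a PL $N$-ball, and $\partial\Delta$ consists of the chains that omit $\{0\}$.

Let $M$ be $\Delta$ or $\partial\Delta$. For a chain $\rho$ in $M$, the *dual block* $D_M(\rho)$ is the subcomplex of the barycentric subdivision $\operatorname{sd}M$ spanned by the chains containing $\rho$. It is a PL ball of codimension $\#\rho-1$.

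Let $S_1,\dots,S_L$ be convex unions of faces with $S_k\cap S_{k+1}=\varnothing$ for each $k$. If $M=\partial\Delta$, assume that they all omit $0$. A chain has *type* $(S_1,\dots,S_L)$ if it is $F_1>\dots>F_L$ with $F_k\subset S_k$. Let $D_M(S_1,\dots,S_L)$ be the union of the dual blocks of these chains.

**Lemma 3.** The complex $D_M(S_1,\dots,S_L)$ is empty or is a PL ball of codimension $L-1$ in $M$.

*Proof.* Call two chains of the given type *adjacent* if they differ in one entry and the two differing faces are comparable. We first show, by induction on $L$, that any two such chains are joined by a sequence of adjacencies.

Put $E_L=S_L$ and $E_k=S_k\cap\overline{E_{k+1}}$. The faces that occur as $F_1$ are exactly the faces in $E_1$. This set is convex, so its faces are connected under comparability. If $F_1>F_1'$ both occur, any tail for $F_1'$ is also a tail for $F_1$. Finally, the tails for a fixed $F_1$ are the chains of type
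$$(S_2\cap\operatorname{star}F_1,\,S_3,\dots,S_L),$$
where $\operatorname{star}F_1=\bigcup_{G\le F_1}G$ is convex. These tails are connected by induction. This proves the claim.

Now induct on $\sum_k(\#\{\text{faces in }S_k\}-1)$, for all $L$ at once, assuming that the $S_k$ are nonempty. If the sum is zero, there is at most one block.

Otherwise some $S_k$ contains two faces. Choose a linear form $h$ defining a hyperplane of the arrangement such that
$$S'=S_k\cap\{h\le0\},\qquad S''=S_k\cap\{h>0\}$$
are both nonempty. Let $D'$ and $D''$ be the complexes obtained by replacing $S_k$ by $S'$ and by $S''$. Their union is the complex in question, and each is empty or a ball by induction. We may assume that both are nonempty.

If $F'\subset S'$ and $F''\subset S''$ are comparable, then $F'>F''$. So a chain containing subchains of both types also contains one of type $(\dots,S_{k-1},S',S'',S_{k+1},\dots)$: combine the beginning of the first subchain with the end of the second. Hence
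$$D'\cap D''=D_M(\dots,S_{k-1},S',S'',S_{k+1},\dots).$$
This is nonempty by the connectivity claim. By induction it is a ball of dimension one less than that of $D'$.

Consecutive sets are disjoint, so a chain of this longer type has exactly one subchain of the type defining $D'$, and exactly one of the type defining $D''$. Each top simplex of $D'\cap D''$ therefore lies in exactly one top simplex of $D'$, and likewise for $D''$. So the intersection lies in both boundaries, and $D'\cup D''$ is a ball. ∎

### 3.2 The dual complex

Fix $\sigma$ and put $Q=\mathcal B(T_\sigma)$. Let $V$ be the space of tuples $(x_a)_{a\in[n]}$ with $x_a=(x_a^0,\dots,x_a^{d-1})\in\mathbb R^d$, modulo simultaneous translation. Then $N=d(n-1)$. We use the arrangement of all hyperplanes $x_a^r=x_b^r$.

Label $x\in V$ by the letter $a$ for which $x_a$ is lexicographically least, breaking ties by $\sigma$. The set $R_a$ of points with label $a$ is a convex union of faces. So is $R_a\setminus\{0\}$, because $R_a$ contains no line through $0$. For a chain $\rho$, let $\omega(\rho)$ be the reduced sequence of its labels, read from the largest face to the smallest.

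**Lemma 4.** A word $w$ on $[n]$ is the label sequence of a chain if and only if $w\in Q$.

*Proof.* For $x\in V$, let $A(x)$ be the set of letters minimizing $x_a^0$. Let $U(x)$ be the tree of the configuration
$$\bigl(x_a^1,\dots,x_a^{d-1},\ \text{position of $a$ in }\sigma\bigr)_{a\in[n]}.$$
Both $A$ and $U$ are order-preserving functions of the face of $x$. We have $U(x)\le T_\sigma$, and the label of $x$ is the letter of $A(x)$ that comes first in $U(x)$. So a chain $F_1>\dots>F_L$ with labels $w$ gives the certificate $(U(F_k))$.

Conversely, let $(U_k)$ be a certificate. Choose $v_k\in V$ such that $U(v_k)=U_k$ and $v_k^0$ is minus the indicator function of $\{w_k,\dots,w_L\}$. This is possible because pairs of level $d-1$ in $U_k$ are ordered as in $\sigma$. By (3), the point
$$v_1+\varepsilon v_2+\dots+\varepsilon^{k-1}v_k$$
has label $w_k$. For small $\varepsilon>0$, the faces of these points decrease weakly with $k$. They decrease strictly because consecutive labels differ. ∎

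Omitting the coordinate $x^0$, the same argument shows that $U$ induces a simplicial surjection from the subdivided product of permutahedra $P_n^{\,d-1}$ onto the closed cell $T_\sigma$. Thus $Y_d(n)$ is naturally a quotient of $S_n\times P_n^{\,d-1}$.

**Proposition 5.** The complex $|Q|$ is a PL ball of dimension $(d-1)(n-1)$. If $w\in Q$ has length $L$, then $|Q_{<w}|$ is a PL sphere of dimension $L-n-1$.

*Proof.* For any nonempty word $w$ of length $L$ with letters in $[n]$, put
$$D_w=D_\Delta(R_{w_1},\dots,R_{w_L}),\qquad D_w^\partial=D_w\cap\partial\Delta .$$
The second complex equals $D_{\partial\Delta}(R_{w_1}\setminus 0,\dots,R_{w_L}\setminus 0)$. By Lemma 3, when nonempty these are balls of dimensions $N+1-L$ and $N-L$. We discard the empty ones. The vertices of $D_w$ are the chains $\rho$ with $w\le\omega(\rho)$.

*Step 1: these balls form a cell complex.* A top simplex of $D_w$ is a flag of chains $\rho_L\subset\dots\subset\rho_{N+1}$, where $\#\rho_i=i$ and $\rho_L$ has labels $w$. The facet obtained by omitting one term lies in two top simplices of $D_w$, except in two cases, where it lies in one:

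* the omitted term is $\rho_L$, and $\omega(\rho_{L+1})\ne w$;
* the omitted term is $\rho_{N+1}$, and $\rho_N$ lies in $\partial\Delta$.

If $v>w$, there is a word $v'$ of length $L+1$ with $w<v'\le v$. To find it, embed $w$ in $v$ greedily from the left and add the first unused position. It follows that
$$\partial D_w=D_w^\partial\cup\bigcup_{v>w}D_v .$$
The same argument gives $\partial D_w^\partial=\bigcup_{v>w}D_v^\partial$.

So an open simplex of $\operatorname{sd}\Delta$ with smallest chain $\rho$ lies in the interior of exactly one of our balls, namely $D_{\omega(\rho)}$ or $D^\partial_{\omega(\rho)}$. The balls therefore form a regular PL cell decomposition of $\Delta$. Its containments are $D_v\subset D_w$, $D_v^\partial\subset D_w^\partial$ and $D_v^\partial\subset D_w$, for $w\le v$.

*Step 2: the words on $[n]$ give a manifold.* Let $Z$ be the union of the cells whose words use all $n$ letters. It is the subcomplex of $\operatorname{sd}\Delta$ spanned by the chains carrying all $n$ labels.

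The link in $Z$ of such a chain $\rho$ is a join of two complexes. One is the subdivided link of $\rho$ in $\Delta$. The other is the order complex of the proper subchains of $\rho$ carrying all labels. The latter is the subdivided boundary of a product of $n$ simplices, and so is a sphere of dimension $\#\rho-n-1$. Hence $Z$ is a PL manifold of dimension
$$N-n+1=(d-1)(n-1),$$
with boundary $Z\cap\partial\Delta$.

*Step 3: pass to the order complex.* By Lemma 4, the cells $D_w$ of $Z$ are indexed by $Q$. The cells $D_w^\partial$ of $Z$ are indexed by a lower set $Q^\partial\subset Q$. By Step 1, the order complex of the face poset of $Z$ is
$$|Q|\ \cup_{|Q^\partial|\times 0}\ \bigl(|Q^\partial|\times[0,1]\bigr).$$
It is PL homeomorphic to $Z$, with boundary $|Q^\partial|\times1$. Removing this collar shows that $|Q|$ is a PL manifold of the same dimension. It is collapsible by Lemma 2, so it is a ball.

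Finally, take a maximal descending chain of cells starting at $D_w$. This is an interior simplex of the order complex, of dimension $N+1-L$. Its link is $|Q_{<w}|$, which is therefore a PL sphere of dimension $L-n-1$. ∎

### 3.3 Regularity

We use the cell-like approximation theorem in the following form: *a continuous surjection $g:S^k\to S^k$ whose fibres are contractible compact polyhedra is a uniform limit of homeomorphisms.* This is classical for $k\le2$. It is due to Armentrout, using McMillan's cellularity results, for $k=3$, to Quinn for $k=4$, and to Siebenmann for $k\ge5$ [Ar, Qu, Si].

The homeomorphism group of $S^k$ is locally contractible [EK]. Successive approximations can therefore be joined by isotopies whose sizes tend to zero. This gives a homotopy $g_t$ with $g_1=g$ such that $g_t$ is a homeomorphism for $t<1$.

**Proof of Theorem (a).** Every word $w_1\cdots w_L$ on $[n]$ lies in $\mathcal B(T_\sigma)$ once $d>L$: let $U_k$ begin with $w_k$ and have all bars equal to $L-k$. So the sphere statement in Proposition 5 applies to every word on $[n]$.

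We show by induction on dimension that the closed cell $w$ is a ball. By induction, its proper faces form a regular complex. That complex is homeomorphic to its order complex, hence to $S^k$ with $k=L-n-1$. The attaching map of $w$ is thus a surjection $g:S^k\to S^k$.

The fibre of $g$ over $y$ consists of the sequences $0=s_0\le\dots\le s_L=n$ such that $y=w_j$ on $(s_{j-1},s_j)$ for each $j$. This is a compact polyhedron. Equivalently, it consists of the nondecreasing step functions $j:[0,n]\to[L]$ with $w_{j(t)}=y(t)$. There is a pointwise least such function $j_0$, obtained greedily. Replacing $j$ by $j_0$ on $[0,u)$, as $u$ runs from $0$ to $n$, contracts the fibre.

Choose $g_t$ as above. The map $tx\mapsto t\,g_t(x)$ is a continuous surjection of the $(k+1)$-ball onto itself. It makes exactly the same identifications as $\chi_w$. So the closed cell is a ball whose interior is the open cell, and $X_d(n)$ is regular.

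By Lemma 1, $B_\sigma$ is a subcomplex, and by regularity its barycentric subdivision is $|Q|$. Proposition 5 completes the proof. ∎

## 4. The collapse

We define critical words and match every other word at its shortest non-critical suffix. This strategy comes from the Anick–Brown collapsing schemes for bar constructions [Br].

### 4.1 Critical words

Let a letter $a$ of a tree $T$ have bar $p$ immediately to its left and bar $q$ immediately to its right. A missing bar counts as $-1$. Call $a$ **high** if $q>\max(p,0)$, and **low** if $p\ge\max(q,0)$. The only other possibility is that $T=a$ or $T=a|_0T'$.

Suppose that $a$ is high. Let $A$ be the maximal interval immediately following $a$ whose internal bars are all at least $q$. Define
$$T=G\,|_p\,a\,|_q\,A\,|_r\,H,\qquad T{\downarrow}a=G\,|_p\,A\,|_{q-1}\,a\,|_r\,H. \tag{4}$$
Here $p,r<q$, and $G$ and $H$ may be empty.

This is a bijection from the trees in which $a$ is high to the trees in which $a$ is low. For the inverse, written $\uparrow$, let $s$ be the left bar of $a$, and take $A$ to be the maximal interval immediately preceding $a$ with internal bars greater than $s$.

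Only the pairs $\{a,b\}$ with $b\in A$ change in (4). They pass from "$a$ first, level $q$" to "$b$ first, level $q-1$". In particular, $T{\downarrow}a<T$, and the dimension drops by one.

If $T$ begins with $a$, put $\theta T=T{\downarrow}a$ when $a$ is high, and $\theta T=T\setminus a$ otherwise. Define the **critical word** $c(T)$ by
$$c(\varnothing)=\varnothing,\qquad c(T)=a\,c(\theta T).$$
For example, $c(1|_12|_13)=12321$ and $c(1|_22|_23)=1232123$. Suffixes of critical words are critical.

**Lemma 6.**

1. We have $\kappa(c(T))=T$ and $c(T)\in\mathcal B(T)$. The cell $c(T)$ has dimension $\dim T$.
2. The sequence $z\,c(T)$ is a critical word exactly in the following two cases.
   * The letter $z$ does not occur in $T$. The word is then $c(z|_0T)$.
   * The letter $z$ is low in $T$, and its left bar is smaller than every earlier bar. The word is then $c(T{\uparrow}z)$.
3. If $a$ is high in $T$, then $c(T{\downarrow}a)$ is obtained from $c(T)$ by deleting the first occurrence of $a$.

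*Proof.* Part 1 follows by induction from the description of the pairs changed in (4) and from Lemma 1(2). In particular, $c$ is injective. So $z\,c(T)=c(U)$ if and only if $U$ begins with $z$ and $\theta U=T$. This gives part 2.

Part 3 holds by definition if $a$ is first in $T$. Otherwise, $T$ and $T{\downarrow}a$ begin with the same letter $b$ and the same bar $s$. They differ by replacing $I=a|_qA$ with $I'=A|_{q-1}a$.

If $s=0$, then $\theta$ removes $b$. If $s\ge1$, then $\theta$ moves $b$ past an interval $J$. That interval can meet $I$ only if $s\le p\le q-1$. In that case it contains all of $I$, and in $T{\downarrow}a$ it likewise contains all of $I'$.

In every case, $\theta T$ and $\theta(T{\downarrow}a)$ still differ by replacing $I$ with $I'$, and the two bars flanking $I$ are still less than $q$. So $a$ is high in $\theta T$, and $\theta(T{\downarrow}a)=(\theta T){\downarrow}a$. Induction finishes the proof. ∎

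**Lemma 7.**

1. If distinct letters $a,z$ are high in $T$, then $a$ is high in $T{\downarrow}z$.
2. If $z$ is high and not first in $\theta U$, then it is high and not first in $U$.
3. Suppose that $z'z\gamma=c(U)$, that $z$ occurs in $\gamma$, and that $z'\gamma$ is also a critical word. Then $z$ is high in $U$. Moreover, $z'$ either does not occur in $\gamma$, or first occurs there later than $z$ does.

*Proof.* In (4), no letter other than the moving one has its left bar increased or its right bar decreased. This proves part 1.

For part 2, if $\theta$ deletes a letter, the bars next to $z$ are unchanged. Otherwise write $U=b|_sA|_rH$ and $\theta U=A|_{s-1}b|_rH$. The only letters whose adjacent bars can change are $b$ and the first and last letters of $A$. In $\theta U$, each of these is first or low. So $z$ is none of them.

For part 3, write $z\gamma=c(T_1)$ and $\gamma=c(T_0)$, where
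$$T_1=z|_qA|_rH,\qquad T_0=A|_{q-1}z|_rH,\qquad q\ge1.$$
If $z'$ does not occur in $\gamma$, then $U=z'|_0T_1$, and $z$ is high in $U$.

Otherwise, by Lemma 6(2), in both $T_0$ and $T_1$ the letter $z'$ is low and its left bar is smaller than all earlier bars. If $z'\in A$, the condition in $T_1$ forces it to be the first letter of $A$. But that letter is not low in $T_0$. So $z'\in H$, and $z'$ comes after $z$ in $T_0=\kappa(\gamma)$. The condition in $T_0$ shows that its left bar $s$ satisfies $s<q-1$. Thus $U=z'|_{s+1}z|_q\cdots$, in which $z$ is high. ∎

### 4.2 The matching

Whenever $a$ is high and not first in $T$, match the words
$$w=u\,a\,c(T{\downarrow}a)\qquad\text{and}\qquad w^+=u\,a\,c(T). \tag{5}$$
Here $u$ is any prefix for which these are words on $[n]$. Call $w$ *lower* and $w^+$ *upper*. By Lemma 6(3), $w$ is a facet of $w^+$.

By Lemma 6(2), the displayed $a$ begins the shortest non-critical suffix of each word. Conversely, the shortest non-critical suffix of a non-critical word has the form $a\,c(T')$. The letter $a$ occurs in $T'$ and is not first. Either it is high, or it is low and is not first in $T'{\uparrow}a$. So every non-critical word belongs to exactly one pair (5). The matching is equivariant.

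**Lemma 8.** For each matched pair, $\kappa(w)=\kappa(w^+)$. For every tree $W$, we have $w\in\mathcal B(W)$ if and only if $w^+\in\mathcal B(W)$.

*Proof.* The reduced restrictions of $c(T)$ and $c(T{\downarrow}a)$ differ only on the pairs $\{a,b\}$ with $b\in A$. There they differ only by an initial $a$. Prefixing $ua$ removes this difference.

Since $\mathcal B(W)$ is closed under faces, it remains to show that $w\in\mathcal B(W)$ implies $w^+\in\mathcal B(W)$. By Lemma 1(2) and induction on the length of $u$, we may assume that $u$ is empty.

Then some $U\le W$ begins with $a$ and satisfies $c(T{\downarrow}a)\in\mathcal B(U)$. Hence $T{\downarrow}a\le U$. For $b\in A$, the pair $\{a,b\}$ has opposite orders in $T{\downarrow}a$ and $U$, so its level in $U$ is at least $q$. It follows that $T\le U$. Thus $c(T)\in\mathcal B(U)$, and $a\,c(T)\in\mathcal B(W)$. ∎

**Proposition 9.** The matching is acyclic.

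*Proof.* For each critical word $\gamma$, choose a total order $\prec_\gamma$ on $[n]$ that lists:

* first, the letters $z$ for which $z\gamma$ is not a critical word;
* next, the remaining letters of $\gamma$, in order of first occurrence;
* last, the letters that do not occur in $\gamma$.

For other words $\gamma$, choose $\prec_\gamma$ arbitrarily. Compare words of equal length at their rightmost difference: put $\cdots z'\gamma\prec\cdots z\gamma$ if $z'\prec_\gamma z$. This is a total order.

A cycle of the matching is a cyclic sequence of lower words in which each word $w$ is followed by a facet $v\ne w$ of $w^+$. We have $\kappa(v)\le\kappa(w^+)=\kappa(w)$, so $\kappa$ is constant on a cycle. It suffices to prove the following claim.

> If $v\neq w$ is a lower word and a facet of $w^+$, and $\kappa(v)=\kappa(w^+)$, then $v\prec w$.

In the notation of (5), write $c(T)=\alpha a\beta$, where $\alpha$ is nonempty and does not contain $a$. Then
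$$w^+=ua\alpha a\beta,\qquad w=ua\alpha\beta,$$
and $a$ occurs in $\beta$. The word $v$ is obtained by deleting one position from $w^+$.

*Case A: the deleted position lies in $ua\alpha$.* Let $b$ be the last letter of $\alpha$. Then $v$ ends in $a\beta$, and $w$ ends in $b\beta$. The words $ba\beta$, $a\beta$ and $b\beta$ are all critical. Lemma 7(3) gives $a\prec_\beta b$, so $v\prec w$.

*Case B: the deleted position lies in $\beta$.* Let $z$ be the deleted letter, $z'$ the preceding letter in $w^+$, and $\gamma$ the following suffix. Then $z'z\gamma$ is a suffix of $c(T)$. The word $v$ ends in $z'\gamma$, and $w$ ends in $z\gamma$. We must show that $z'\prec_\gamma z$.

Suppose that $z$ does not occur in $\gamma$. If $z'$ did not occur there either, the restrictions of $v$ and $w^+$ to $\{z,z'\}$ would end in different letters. This contradicts $\kappa(v)=\kappa(w^+)$. So $z'$ occurs in $\gamma$, and $z'\prec_\gamma z$.

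Suppose that $z$ occurs in $\gamma$. If $z'\gamma$ is not critical, then $z'\prec_\gamma z$, because $z\gamma$ is critical. It remains to exclude the possibility that $z'\gamma$ is critical.

In that case, write $z'z\gamma=c(\theta^iT)$. By Lemma 7(3), $z$ is high and not first in $\theta^iT$. By Lemma 7(2), the same holds in $\theta^jT$ for all $j\le i$. So $z$ is high in $T$, and the deleted position is the first occurrence of $z$ in $c(T)$. In particular, $z\ne a$. Lemma 6(3) now gives
$$v=u\,a\,c(T{\downarrow}z).$$
By Lemma 7(1), $a$ is high in $T{\downarrow}z$. It is not first there, because $v$ is a word. So $v$ is upper, a contradiction. ∎

**Proof of Theorem (b).** By Lemma 8, the matching restricts to $X_d(n)$, and no pair has exactly one member in $Y_d(n)$. By Lemma 6(1), the critical cells of $X_d(n)$ are the words $c(T)$ for the cells $T$ of $F_d(n)$. They have the stated dimensions and all lie in $Y_d(n)$.

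The cells outside $Y_d(n)$ are therefore perfectly and acyclically matched. So $X_d(n)$ collapses onto $Y_d(n)$ [Ko, Ch. 11]. The group $S_n$ acts freely on the pairs, and the translates of a free pair in an invariant subcomplex are disjoint free pairs. We may thus remove one orbit at a time, which makes the collapse equivariant. ∎

For example, $1213123$ is matched with $12131323$. The collapse of $X_3(3)$ removes both.

## 5. The moment map

For a complete graph $\kappa$ on $[n]$ with levels less than $d$, let $X_\kappa$ be the subcomplex with cells $\mathcal W(\kappa)$. It is contractible by Lemma 2 and regularity.

**Lemma 10.** We have $m(X_\kappa)\subset\Omega_\kappa$, and $\Omega_\kappa$ is contractible.

*Proof.* The first part is the classical sign-change argument for Chebyshev systems. Let $y$ have word $w$. It is enough to verify (2) for $\kappa(w)$.

Suppose that $a$ precedes $b$ in $\kappa(w)$ at level $\ell$. The function $f=1_{y^{-1}(a)}-1_{y^{-1}(b)}$ has integral zero. Ignoring its zeros, it starts positive and changes sign $\ell+1$ times. Choose points $t_1<\dots<t_{\ell+1}$ separating its runs of constant sign. Then
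$$\int_0^n f(t)\prod_{i=1}^{\ell+1}(t_i-t)\,dt>0.$$
For $\delta=m(y)_b-m(y)_a$ we have $\delta^r=\int f(t)(-t)^r\,dt$. If $\delta^1=\dots=\delta^\ell=0$, the displayed integral equals $\delta^{\ell+1}$. This proves (2). In particular, the points $m(y)_a$ are distinct.

The second part is known (compare [BM]), and we include a proof. Let $a$ be first in $\kappa$. For $r=d,d-1,\dots,1$ in turn, continuously decrease $x_a^r$ by
$$\max\bigl(0,\ x_a^r-\min_{b\ne a}x_b^r+1\bigr).$$
Condition (2) for $\{a,b\}$ survives each step. If $r>\ell+1$, it is unaffected. If $r=\ell+1$, then $\delta^{\ell+1}$ does not decrease. If $r\le\ell$, then $\delta^{\ell+1}$ is already positive.

The homotopy ends in the subspace of $\Omega_\kappa$ where $x_a^1<x_b^1$ for all $b\ne a$. This subspace is homeomorphic to $\Omega_{\kappa\setminus a}\times\mathbb R^d$, which is contractible by induction. ∎

**Proof of Theorem (c).** We use Berger's method of comparing over complete graphs [Be]. For a lower set $\mathcal D$ of complete graphs with levels less than $d$, put
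$$X_{\mathcal D}=\bigcup_{\kappa\in\mathcal D}X_\kappa,\qquad \Omega_{\mathcal D}=\bigcup_{\kappa\in\mathcal D}\Omega_\kappa .$$
These spaces are defined by the conditions $\kappa(w)\in\mathcal D$ and $\tau(x)\in\mathcal D$. Both constructions therefore preserve unions and intersections.

We show by induction on $\#\mathcal D$ that $m:X_{\mathcal D}\to\Omega_{\mathcal D}$ is a homotopy equivalence. The empty case is trivial. If $\mathcal D$ has a greatest element, both spaces are contractible. Otherwise $\mathcal D$ is a union of two smaller lower sets. Unions of two subcomplexes, and unions of two open subsets of a manifold, are homotopy pushouts, so the gluing lemma applies. Taking all graphs shows that $m$ is a homotopy equivalence.

Now let $\Psi:F_d(n)\to X_d(n)$ be any map that sends each closed cell $T$ into $X_T$. By Lemma 1, $\Phi$ is such a map. Both $m\Psi$ and $\iota$ send the closed cell $T$ into the contractible set $\Omega_T$. Constructing a homotopy cell by cell gives $m\Psi\simeq\iota$. Hence $\pi m\Psi\simeq\mathrm{id}$. Since $\pi m$ is a homotopy equivalence, $\Psi$ is its homotopy inverse.

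For $\Psi=\Phi$, the homotopy can be constructed one orbit of cells at a time. All the actions are free, and an equivariant map of free $S_n$-CW complexes that is a homotopy equivalence is an equivariant homotopy equivalence. This proves the equivariant statements. ∎

**Proof of Theorem (d).** We show that $\mathcal W(T)=\mathcal B(T)$ when all bars of $T$ are at most $1$. One inclusion is Lemma 1(3). For the other, take $w=aw'\in\mathcal W(T)$ and induct on its length.

Let $A$ be the set of letters occurring up to the last $a$. None of them occurs later, because $w$ avoids $abab$. Let $U$ be the restriction of $T$ to $A$, followed by a bar $0$ and the restriction of $T$ to the remaining letters, if there are any. On pairs that cross this bar, $U$ agrees with $\kappa(w)$. Hence $\kappa(w)\le U\le T$.

For $b\in A\setminus a$, the pair $\{a,b\}$ has level $1$ in $\kappa(w)$, with $a$ first. So $U$ begins with $a$. Since $\kappa(w')\le U$, induction and Lemma 1(2) give $w\in\mathcal B(T)$.

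Thus $B_\sigma$ consists of the cacti in which $a$ precedes $b$ in $\sigma$ whenever $aba$ is a subsequence, that is, whenever lobe $a$ lies below lobe $b$. This is the permutahedron indexed by $\sigma$ in [KZ]. Every cactus lies in $B_\sigma$ for its order $\sigma$ of first occurrences, so $Y_2(n)=X_2(n)$. The map of [KZ] sends each closed cell $T$ into $X_T$. By the proof of (c), it is homotopic to $\Phi$. ∎

The theorem concerns each arity with its symmetric group action. No operad structure on the spaces $Y_d(n)$ is asserted for $d\ge3$.
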